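\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\title{\bf Deconfinement of closed strings and dimensional reduction in the 4D random-field sine-Gordon theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\centerline{\bf Abstract}
\vspace{3mm}
\noindent
The 4D Coulomb gas of magnetic objects in a quenched ensemble of vortex loops is described by the sine-Gordon theory in a random field of strength $\lambda$. We keep the full cosine and prove that this theory has a phase transition. Two regularizations are treated: independent lattice fields with a compactly supported characteristic function, and the Gaussian white noise with its short-distance cutoff removed. At weak disorder and low temperature, closed strings obey the volume law. At strong disorder, their mean energy is exactly that of the free theory, at any fugacity and temperature. For the white noise this holds at all $\lambda^2\ge8$, which is the Berezinskii-Kosterlitz-Thouless value of the dimensionally reduced theory. In the deconfined phase, the bilocal correlator is asymptotically that of the 2D free boson, while the supersymmetric integral of Parisi and Sourlas gives a wrong amplitude at every nonzero fugacity. As a corollary, the integer-valued random-field Gaussian free field has a roughening transition in 4D for the first class of disorder.

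\newpage

\section{Introduction}

A plasma of monopoles confines electric charges in 3D~\cite{pol,gm}. In 4D, a plasma of point-like magnetic objects similarly confines closed electric strings~\cite{orl}, by attaching a membrane to their world sheets. Antonov~\cite{ant} constructed the theory of these membranes and coupled the plasma to the vortex loops of the dual Abelian Higgs model. He found that the loops act on the dual scalar field as a white noise. The Parisi-Sourlas argument~\cite{ps} then suggests a reduction to the 2D sine-Gordon theory, and hence a Berezinskii-Kosterlitz-Thouless (BKT) transition. Since the saddle point is not unique, the reduction was justified in Ref.~\cite{ant} only with the cosine replaced by a mass term, which removes the transition.

Later results do not settle the question. Rigorous versions of the reduction~\cite{klp,adg} need a massive potential, which is either convex or has its interaction cut off in space. Transitions driven by disorder were predicted in related elastic models by renormalization-group methods~\cite{en}. The closest rigorous work is that of Dario, Harel and Peled~\cite{dhp} on the integer-valued random-field Gaussian free field, which is the present model at infinite fugacity. They proved that it is localized in $d\ge3$ at low temperature and weak Gaussian disorder, and left strong disorder open. For a long-range chain, delocalization has since been proved~\cite{cdfl}, but not at the marginal exponent which corresponds to $d=4$.

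In this paper, we shall prove that the 4D theory with the full cosine has both a confining and a deconfined phase, and find what remains of dimensional reduction in the latter. The next Section defines the two regularizations for which this is done and lists the results. Strong disorder is treated in Section 3 and weak disorder in Section 4. In Section 5, we shall compute the bilocal correlator and compare it with the supersymmetric one. The Conclusions contain a summary and the questions left open.

\section{The model and its regularizations}

The action of Ref.~\cite{ant} is $\int d^4x\left[\frac12(\partial_\mu\varphi)^2-2\zeta\cos(2\pi g_m\varphi)+h\varphi\right]$, where $h$ has the correlator $A\delta(x)$. After a rescaling of the fields, it reads
\begin{equation}\label{act}
\frac1T\int d^4x\left[\frac12(\partial_\mu\varphi)^2-z\cos2\pi\varphi-h\varphi\right],\qquad \E\,h(x)h(0)=\lambda^2\delta(x),
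\end{equation}
with $T=g_m^2$, $z=2\zeta g_m^2$ and $\lambda^2=g_m^2A$. As the Parisi-Sourlas argument requires, $h$ is quenched. We write $\E$ for the average over the disorder and $\langle\cdot\rangle$ for that over $\varphi$. The case $T=0$, understood as a limit, describes the mean field which minimizes the action. The naive reduction gives the 2D sine-Gordon theory at the temperature $\lambda^2/4\pi$, whose BKT point at small fugacity is $\lambda^2=8$.

The substitution $\varphi=\psi+u$, $-\partial^2u=h$, moves the disorder into the fugacity, which acquires the factor $e^{2\pi iu}$. We put $\psi$ on the lattice $\Lambda=\{-L,\dots,L\}^4$. All fields vanish outside $\Lambda$, while $f\cdot g$ and $\|f\|^2=f\cdot f$ denote sums over sites or links. Let $S$ be the set of links from $(\vec x,0)$ to $(\vec x,1)$ with $\vec x\in\{0,\dots,R-1\}^3$, $2\le R\le L$. It is dual to a flat membrane bounded by a world sheet $\Sigma$. We set
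\begin{equation}\label{H}
H_S=\frac12\|\nabla\psi-1_S\|^2-z\sum_{x\in\Lambda}{\rm Re}\left(M_xe^{2\pi i\psi_x}\right),\qquad Z_S=\int d\psi\,e^{-H_S/T}.
\end{equation}
The average $\langle\cdot\rangle$ is taken with $H_\emptyset$, and $\varphi=\psi+u$ throughout. The pair $(u,M)$ is specified in one of two ways.

In {\it scheme A}, $u=Gh$ and $M_x=e^{2\pi iu_x}$, where $G=(-\Delta)^{-1}$ is the Dirichlet propagator in $\Lambda$. Up to a constant, $H_\emptyset/T$ is then the usual lattice version of Eq.~(\ref{act}). The variables $h_x/\lambda$ are independent, with an even density $p$ of unit variance and with all moments finite. We assume that the characteristic function obeys
$$\hat p(k)=0\quad\mbox{for }|k|\ge k_0 .$$
Any $p=|\hat b|^2$ with a real, even, smooth, compactly supported and suitably normalized $b$ is allowed. Such densities approximate the Gaussian one arbitrarily well.

In {\it scheme B}, $h$ is the Gaussian white noise in the continuum, as befits infinitely thin vortex loops, and $M_x$ is the average of $e^{2\pi iu}$ over a cell. Take a smooth radial function $k\ge0$, supported in $|y|\le1/2$, with $\int k^2=1$. With a white noise ${\cal W}$ on $\mathbb R^4\times(0,\infty)$, expand $u$ in wave packets of diameter $s$:
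$$u(y)=\frac{\lambda}{\sqrt{8\pi^2}}\int k\Big(\frac{y-w}{s}\Big)s^{-5/2}\,{\cal W}(dw,ds).$$
The spectrum of this field is $\lambda^2/p^4$, as it should be. As an infrared cutoff, among the packets with $s>1$ we retain those which fit into $[-L,L]^4$. Call their sum $u^>$, and put $u_x=u^>(x)$. The packets with $s\le1$ add up to $\gamma X/2\pi$, where $\gamma^2=\lambda^2/2$ and $X$ has the covariance $K(y)=\int_0^1(k*k)(y/s)\,ds/s$. Note that $K(y)+\ln|y|$ is smooth. Let $X_\epsilon$ be $X$ mollified at the scale $\epsilon$, and let $\chi\ge0$ be smooth, supported inside the unit cell, with $\int\chi=1$. We define
\begin{equation}\label{M}
\mu_\epsilon(f)=\int d^4y\,f\,e^{i\gamma X_\epsilon+\frac{\gamma^2}2\E X_\epsilon^2},\qquad
M_x=\lim_{\epsilon\to0}b_\epsilon\,\mu_\epsilon\left(\chi(\cdot-x)e^{2\pi iu^>}\right).
\end{equation}
Two known facts give a meaning to this limit. For $\gamma^2<4$, $\mu_\epsilon(f)$ converges in mean square to the imaginary multiplicative chaos $\mu(f)$~\cite{jsw}, and we take $b_\epsilon=1$. For $\gamma^2=4$ take $b_\epsilon\propto|\ln\epsilon|^{-1/2}$, and for $\gamma^2>4$ take $b_\epsilon\propto\epsilon^{\gamma^2/2-2}$. Then $b_\epsilon\mu_\epsilon$ converges in law, as a distribution, to a complex white noise of constant intensity with independent and equally distributed real and imaginary parts (Theorem 1.1 of Lacoin~\cite{lac}). In that case we normalize $b_\epsilon$ by $\E|M_x|^2=1$, so that the interaction stays finite and nonzero.

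The analogue of the Wilson loop is $\langle W(\Sigma)\rangle=Z_S/Z_\emptyset\equiv e^{-E(\Sigma)/T}$. Indeed, let $\eta=G\nabla^*1_S$ be the normalized solid angle. The shift $\psi\to\psi+\eta$ removes $1_S$ from Eq.~(\ref{H}), multiplies $M_x$ by $e^{2\pi i\eta_x}$, and adds the free Kalb-Ramond contribution
\begin{equation}\label{E0}
E_0(\Sigma)=\frac12\|1_S-\nabla\eta\|^2=\min_v\frac12\|1_S-\nabla v\|^2\le CR^2\ln R .
\end{equation}
For the last bound, take $v=\frac12{\rm sgn}(t)\max(0,1-|t|/d)$, where $t=x_4-\frac12$ and $d$ is the distance from $\vec x$ to the complement of the cube. Each $\vec x$ in the cube then contributes at most $C/d$.

Here and below, $C$ and $c$ are positive constants independent of $L$ and of all distances, and uniform as $T\to0$. We write $\|X\|_p=(\E|X|^p)^{1/p}$, and we shall use the standard bounds\footnote{The first follows by comparison with the infinite lattice. For the second, continue $G$ oddly through the faces of the box and apply the gradient estimate for harmonic functions in the ball of radius $|x-y|/2$ about $x$.}
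\begin{equation}\label{G}
0\le G_{xy}\le C(1+|x-y|)^{-2},\qquad|\nabla_xG_{xy}|\le C(1+|x-y|)^{-3}.
\end{equation}
The bilocal correlator will be taken in the form
$$B(x)=\frac1{|\Lambda|}\sum_{y:\ y,\,y+x\in\Lambda}\E\left\langle(\varphi_{y+x}-\varphi_y)^2\right\rangle .$$
Formulae for $B(x)$ refer to $|x|\ge2$, and to both its upper and lower limits as $L\to\infty$.

We can now state the results. Put $\lambda_*=16k_0/\pi$ in scheme A and $\lambda_*=\sqrt8$ in scheme B. {\it For $\lambda\ge\lambda_*$, any $z>0$ and any $T\ge0$,}
\begin{gather}
\E E(\Sigma)=E_0(\Sigma),\qquad\|E(\Sigma)-E_0(\Sigma)\|_2\le CR^2,\label{r1}\\
\E\left[\langle\varphi_x\varphi_y\rangle-\langle\varphi_x\rangle\langle\varphi_y\rangle\right]=TG_{xy},\label{r2}\\
\left|\E\left\langle e^{is\varphi_0}\right\rangle\right|\le CL^{-\lambda^2s^2/16\pi^2}\quad\mbox{for }|s|\le\pi,\label{r3}\\
B(x)=\frac{\lambda^2}{4\pi^2}\ln|x|+O\big(\ln^{5/6}|x|\big).\label{r4}
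\end{gather}
Thus, the membrane tension and the Debye mass both vanish. In the opposite regime, put $\nu=\min(z,1)$. {\it For any $z,\delta>0$ there are $T_0,\lambda_0>0$ such that for $T\le T_0$, $\lambda\le\lambda_0$ and any $L$, with probability at least $1-\delta$,}
\begin{equation}\label{r5}
E(\Sigma)\ge\frac{\nu}{500}R^3\quad\mbox{for all }R,\qquad\langle\cos\varphi_0\rangle\ge\frac12 .
\end{equation}
At any fugacity and low temperature, an increase of $\lambda$ therefore destroys both the volume law and the order parameter $\E\langle\cos\varphi_0\rangle$.

\section{Deconfinement of closed strings at strong disorder}

Let $\lambda\ge\lambda_*$, and write $zM_x=z_xe^{2\pi ia_x}$ with $z_x\ge0$. We claim that the phases $a_x$ are uniform modulo 1 and independent of each other and of the amplitudes $z_x$. Moreover, for any bounded $\Phi$,
\begin{equation}\label{fac}
\E\left[e^{if\cdot u}\Phi(M)\right]=\E e^{if\cdot u}\;\E\Phi(M)\qquad\mbox{if }\max_x|f_x|\le\pi .
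\end{equation}

In scheme A, this follows from the idea of Widrow's quantization theorem~\cite{wid}, which applies here uniformly in the volume. Let $q\ne0$ be an integer-valued function on $\Lambda$, and let $g=G(f+2\pi q)$. At some site $|\Delta g|=|f+2\pi q|\ge\pi$. Since $|\Delta g|\le16\max|g|$, there is a site with $|g_x|\ge\pi/16$. Therefore
$$\E\left[e^{if\cdot u}e^{2\pi iq\cdot a}\right]=\prod_x\hat p(\lambda g_x)=0 .$$
A measure on the torus whose nonzero Fourier modes all vanish is a multiple of the uniform one. This proves both claims.

In scheme B, fix $u^>$. The test functions in Eq.~(\ref{M}) are smooth, have disjoint supports, and their moduli do not depend on $u^>$. Hence the $M_x$ are independent standard complex Gaussian variables, independent of $u^>$, and both claims hold again. In either scheme the $z_x$ have all moments, and $\E z_x^2=z^2$.

Since $\langle e^{is\psi_0}\rangle$ is a function of $M$, Eq.~(\ref{fac}) gives $|\E\langle e^{is\varphi_0}\rangle|\le|\E e^{isu_0}|$. In scheme B, $u_0$ is Gaussian with the variance $(\lambda^2/8\pi^2)\ln L+O(1)$. In scheme A, $|\hat p(k)|\le e^{-k^2/2+Ck^4}$, while $\sum_xG_{0x}^2=(\ln L)/8\pi^2+O(1)$ and $\sum_xG_{0x}^4\le C$. This proves Eq.~(\ref{r3}), with a constant independent of $z$ and $T$.

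Let us next consider, for $T>0$, the free energy as a function of the phases:
$$F(a)=-T\ln\int d\psi\,\exp\Big\{-\frac1T\Big[\frac12\|\nabla\psi\|^2-\sum_xz_x\cos2\pi(\psi_x+a_x)\Big]\Big\}.$$
With $\bar\psi=\langle\psi\rangle$, integration by parts yields
\begin{equation}\label{rho}
\rho_x\equiv\partial F/\partial a_x=2\pi z_x\langle\sin2\pi(\psi_x+a_x)\rangle=\Delta\bar\psi_x .
\end{equation}
For any fixed $v$, the phases $a+v$ have the same law as $a$. This is the statistical tilt symmetry of Ref.~\cite{svbo}. Since $E-E_0=F(a+\eta)-F(a)$, it gives the first of Eqs.~(\ref{r1}).

The shift $\psi\to\psi-v$ trades a change $v$ of the phases for the source $-\Delta v$. The derivative of $\bar\psi$ along $v$ is thus $-v-\Xi\Delta v$, where $T\Xi$ is the thermal covariance matrix of $\psi$. The average of this derivative vanishes for all $v$, so that $\E\Xi=G$. This is Eq.~(\ref{r2}). The measure is ferromagnetic, whence $\Xi_{xy}\ge0$ by the FKG inequality~\cite{fkg}. Integrating along $v$, we get
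\begin{equation}\label{L1}
\E|\bar\psi_x(a+v)-\bar\psi_x(a)|\le|v_x|+\sum_yG_{xy}|\Delta v_y| .
\end{equation}

The same shift and Jensen's inequality give $F(a+v)\le F(a)+\rho\cdot v+\frac12\|\nabla v\|^2$. Consequently, for $t>0$ and $p\ge1$,
\begin{equation}\label{semi}
\|\rho\cdot v\|_p\le\frac2t\|F(a+tv)-F(a)\|_p+\frac t2\|\nabla v\|^2 .
\end{equation}
We combine this with concentration, as was done in Ref.~\cite{dehp}. Let $v$ be supported on $V$ sites, and fix the amplitudes and all the other phases. Then $F(a+v)$ and $F(a)$ have the same mean, and a change of $a_x$ changes $F$ by at most $2z_x$. The Azuma-Hoeffding inequality, followed by Eq.~(\ref{semi}) with the optimal $t$, yields
\begin{equation}\label{crude}
\|F(a+v)-F(a)\|_4\le CV^{1/2},\qquad\|\rho\cdot v\|_4\le CV^{1/4}\|\nabla v\| .
\end{equation}
These estimates survive the limit $T\to0$ at fixed $L$. The limiting $F$ is semiconcave, hence differentiable almost everywhere, and there the minimizer is unique because $\Delta\psi=\partial F/\partial a$.

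It remains to bound the fluctuations of $E$. Fix a smooth radial $\omega$ with $0\le\omega\le1$, equal to 1 for $|x|\le1$ and to 0 for $|x|\ge2$, and put $\omega_r(x)=\omega(x/r)$. Decompose $\eta=\sum_kv_k$, where $v_k=\chi_k\eta$, $\chi_0=\omega_{8R}$, and $\chi_k=\omega_{2^{k+3}R}-\omega_{2^{k+2}R}$ for $k\ge1$. By the tilt symmetry and Eq.~(\ref{crude}),
$$\|E-E_0\|_2\le\|F(a+v_0)-F(a)\|_2+\sum_{k\ge1}\|\rho\cdot v_k\|_2\le CR^2+C\sum_{k\ge1}2^kR\,\|\nabla v_k\| .$$
For $k\ge1$, near the support of $\chi_k$ we have $\eta\Delta\eta=0$ and, by Eq.~(\ref{G}), $|\eta|\le C2^{-3k}$. Summation by parts gives
$$\|\nabla v_k\|^2=\sum_{\langle xy\rangle}\eta_x\eta_y\left[\chi_k(x)-\chi_k(y)\right]^2\le C2^{-4k}R^2 .$$
The series converges, and the second of Eqs.~(\ref{r1}) follows.

Note that in scheme A the identity $\E E=E_0$ holds also for the $SU(3)$-inspired model of Ref.~\cite{ant}, with two independent components of $h$. There $q_x$ runs over the root lattice, whose nonzero vectors have a component of modulus above $1/2$. The argument with $f=0$ is thus unchanged.

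\section{Confining membranes at weak disorder}

We shall prove Eq.~(\ref{r5}) by a contour argument, in which the disorder is controlled scale by scale, in the spirit of Ref.~\cite{ffs}. Constants in this Section do not depend on $\lambda$ and $T$. Put $m_x=M_xe^{-2\pi iu_x}$ in $\Lambda$ and $m_x=1$ outside, and define
$$Y_x=\sum_{\mu=1}^4|u_{x+e_\mu}-u_x|+2z|m_x-1|,\qquad{\cal N}(Y)=\sup_D\Big(\frac1{|D|}\sum_{x\in D}|Y_x|^2\Big)^{1/2}.$$
The supremum runs over finite connected sets containing the origin. Let us first show that
\begin{equation}\label{small}
\E{\cal N}(Y)\to0\quad\mbox{as }\lambda\to0,\mbox{ uniformly in }L.
\end{equation}

We start from a known estimate for greedy lattice animals~\cite{anim}. If $I_x$ are indicators of independent events of probability at most $p$, then
\begin{equation}\label{anim}
\E\sup_D|D|^{-1}\sum_{x\in D}I_x\le Cp^{1/4}.
\end{equation}
Indeed, divide the lattice into cubes of side $b=\lceil p^{-1/4}\rceil$. The sums of $I$ over the cubes are independent and have bounded exponential moments. There are at most $C^k$ connected families of $k$ cubes containing the origin. By the exponential Chebyshev inequality, the largest mean of these sums over such a family has a bounded expectation. A set with $|D|\ge b$ meets at most $C|D|/b$ cubes, so such sets contribute $C/b$. The smaller sets contribute at most $\sum_{|x|<b}p/(1+|x|)\le C/b$.

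Say that a field $U$ has range $d$ if its values at sites with mutual distances at least $d$ are independent, and let $\|U_x\|_{32}\le\varepsilon$. The event $|U_x|^2>t$ has probability at most $(\varepsilon^2/t)^{16}$. Apply Eq.~(\ref{anim}) to these events on each of the $d^4$ sublattices, and integrate over $t>t_0=d\varepsilon^2$. This gives
\begin{equation}\label{range}
\E{\cal N}(U)^2\le t_0+Cd^4\varepsilon^8t_0^{-3}\le Cd\varepsilon^2 .
\end{equation}
Now, $\nabla u$ is a sum over $k\ge0$ of fields with $d\le C2^k$ and $\varepsilon\le C\lambda2^{-k}$. In scheme A, one collects the $h_y$ with $2^k\le1+|x-y|<2^{k+1}$, and uses Eq.~(\ref{G}) and the Marcinkiewicz-Zygmund inequality. In scheme B, one collects the packets with $2^k<s\le2^{k+1}$. Since ${\cal N}$ is subadditive, Eq.~(\ref{range}) yields $\E{\cal N}(\nabla u)\le C\lambda$. This settles scheme A, where $m=1$.

In scheme B, let $f$ be supported in one cell. Then $\E|\mu(f)|^{64}$ is at most $C\max|f|^{64}$ times the integral of $\prod_{i<j}|y_i-y_j|^{-\gamma^2}$ over 64 points of the cell, which is bounded for small $\gamma$. Switch on the octaves of $u^>$ one at a time in $m_x=\mu\big(\chi(\cdot-x)e^{2\pi i(u^>-u_x)}\big)$. The maximum over a cell of the gradient of the $k$-th octave has the norm $\|\cdot\|_{32}\le C\lambda2^{-k}$. As $\mu$ is independent of $u^>$, the $k$-th increment of $m$ again has $d\le C2^k$ and $\varepsilon\le C\lambda2^{-k}$. The initial term $\mu(\chi(\cdot-x))-1$ has a bounded range, and its mean square is $\iint\chi(y)\chi(y')(e^{\gamma^2K(y-y')}-1)\to0$. By interpolation with the 64th moment, its 32nd moment also tends to zero. Eq.~(\ref{small}) is proved.

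Let us now write $\varphi=n+f$, with an integer $n$ and $-\frac12\le f<\frac12$, and put $j=\nabla n-1_S$. Up to the constant $\frac12\|\nabla u\|^2$, one has $H_S=H'+H''$, where
\begin{align*}
H'&=\frac12\|j+\nabla f\|^2-z\sum_x\cos2\pi f_x,\\
H''&=-\nabla u\cdot(j+\nabla f)-z\sum_x{\rm Re}\left[(m_x-1)e^{2\pi if_x}\right].
\end{align*}
Call a site bad if $|f_x|>1/4$ or if it is an end of a link with $j\ne0$. Surround every bad site by a cube of radius $\ell+1$, with $\ell\ge1$ to be chosen. A contour $\Gamma$ is the set of bad sites in one connected component $D$ of the union of the cubes, so that $|D|\le(2\ell+3)^4|\Gamma|$. Let $j_\Gamma$ be the part of $j$ living on $\Gamma$, and $J=\|j_\Gamma\|^2$.

Call $\Gamma$ removable if $j-j_\Gamma$ has zero curl and $D$ lies in a connected set of at most $2|D|$ sites containing the origin. In that case $j-j_\Gamma=\nabla\tilde n$, with an integer $\tilde n$ vanishing outside $\Lambda$. We map $(n,f)$ to the configuration $(\tilde n,\tilde f)$ of the theory without $S$, where
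$$\tilde f_x=f_x\cos\theta_x,\qquad\theta_x=\theta_*e^{-\alpha d(x)}\ \mbox{ for }d(x)\le\ell,\qquad\theta_x=0\ \mbox{ otherwise}.$$
Here $d(x)$ is the distance to $\Gamma$ in the maximum norm, $\alpha^2=\nu/8$, and $\pi/3\le\theta_*<\pi/2$.

Let us estimate the change of $H'$. Wherever $\theta\ne0$, either $|f|\le1/4$ or $\cos\theta\le1/2$. Since $\sin y\ge0.3y$ on $[0,3\pi/4]$ and $\sin y\ge2y/\pi$ on $[0,\pi/2]$,
$$\cos2\pi\tilde f-\cos2\pi f=2\sin[\pi(1+\cos\theta)f]\,\sin[\pi(1-\cos\theta)f]\ge\theta^2f^2 .$$
The potential thus decreases by at least $P=\nu\sum_x\theta_x^2f_x^2$. On the links with $j=0$ we use
$$(\tilde f_x-\tilde f_y)^2\le(f_x-f_y)^2+(\theta_x-\theta_y)^2|f_xf_y|,$$
which follows upon adding $(f_x\sin\theta_x-f_y\sin\theta_y)^2$ to the left side. Inside the region $d\le\ell$ one has $(\theta_x-\theta_y)^2\le2\alpha^2\theta_x\theta_y$, so these links cost at most $4\alpha^2\sum\theta_x^2f_x^2=P/2$. The links leaving the region cost at most $8(2\ell+1)^4e^{-2\alpha\ell}|\Gamma|$. There are at most $4|\Gamma|$ links with $j_\Gamma\ne0$, and each has a new energy at most $\frac12\cos^2\theta_*$. Altogether, $H'$ decreases by at least
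$$\frac12Q_1+\frac\nu2Q_2-\left[2\cos^2\theta_*+8(2\ell+1)^4e^{-2\alpha\ell}\right]|\Gamma|,$$
where $Q_1=\sum_{j_\Gamma\ne0}(j+\nabla f)^2$ and $Q_2=\sum_{x\in\Gamma}f_x^2$. Clearly, $J\le3Q_1+24Q_2$ and $|\Gamma|\le2J+16Q_2$, whence $J+|\Gamma|\le88(Q_1+Q_2)$. We can therefore choose $\theta_*$ and $\ell$, depending only on $\nu$, so that $H'$ decreases by at least $\nu(J+|\Gamma|)/200$.

By the Cauchy-Schwarz inequality, $H''$ changes by at most $\sqrt{2|D|}\,{\cal N}(Y)(\sqrt J+\sqrt{|D|})$. Owing to Eq.~(\ref{small}), for small $\lambda$ and with probability at least $1-\delta$, this is below $\nu(J+|\Gamma|)/400$ for all removable contours and all $S$ at once. Let this event hold.

At fixed $\Gamma$ and $j_\Gamma$ our map is injective, and its Jacobian is at least $(\cos\theta_*)^{|D|}$. There are at most $C^k$ possible removable contours with $k$ sites. Summing over them and over $j_\Gamma$, we find for small $T$ that the configurations with such a contour contribute to $Z_S$ at most
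\begin{equation}\label{peierls}
\left(Ce^{-\nu/400T}\right)^kZ_\emptyset .
\end{equation}

If $S\ne\emptyset$, the curl of $j$ is nonzero exactly on the plaquettes dual to $\Sigma$. Each of these contains a bad site. All those sites belong to one contour, and its $D$ contains the origin, so this contour is removable. Along each of the $R^3$ lattice lines through $S$, the sum of $j$ is $-1$ and that of $\nabla\tilde n$ is zero. Hence $|\Gamma|\ge R^3$, and the sum of Eq.~(\ref{peierls}) over $k\ge R^3$ gives the volume law~(\ref{r5}).

If $S=\emptyset$, every $j_\Gamma$ is the gradient of some $n_\Gamma$ vanishing outside $\Lambda$, and $n=\sum n_\Gamma$. Suppose that $n_0\ne0$. Then some $n_\Gamma$ is nonzero at the origin, so $\Gamma$ meets both halves of the first coordinate axis. Adding to $D$ the segment between these two points, we see that $\Gamma$ is removable. By Eq.~(\ref{peierls}), the thermal probability of $n_0\ne0$ is below $1/10$ at small $T$. This gives the second of Eqs.~(\ref{r5}).

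Note that in scheme A all the constants of this Section depend on $z$ only through $\nu$. At fixed $L$ and $T>0$, the limit $z\to\infty$ yields the integer-valued field with the Hamiltonian $\frac12\|\nabla\varphi\|^2-h\cdot\varphi$. Eqs.~(\ref{r3}) and~(\ref{r5}) pass to this limit. Thus, the model of Ref.~\cite{dhp} has a roughening transition in 4D for every law of disorder allowed in scheme A.

\section{Dimensional reduction in the deconfined phase}

Let again $\lambda\ge\lambda_*$. Differentiating Eq.~(\ref{fac}) at $f=0$, we see that the first two moments of $u$ at fixed $M$ equal the unconditional ones. Therefore
\begin{equation}\label{split}
B(x)=B_u(x)+B_{\bar\psi}(x)+O(T),
\end{equation}
where the subscript shows which field replaces $\varphi$, and the last term comes from Eq.~(\ref{r2}). In scheme A, Eq.~(\ref{G}) and dominated convergence give, as $L\to\infty$,
\begin{equation}\label{Bu}
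B_u(x)\to\lambda^2\int_{[-\pi,\pi]^4}\frac{d^4p}{(2\pi)^4}\,\frac{2(1-\cos px)}{\big[\sum_\mu2(1-\cos p_\mu)\big]^2}=\frac{\lambda^2}{4\pi^2}\ln|x|+O(1).
\end{equation}
In scheme B the limit is $(\lambda^2/4\pi^2)\int_1^\infty[1-(k*k)(x/s)]\,ds/s$, with the same asymptotics.

The field $\psi$ describes an elastic medium in a periodic random potential. The renormalization group predicts $B_{\bar\psi}\sim\ln\ln|x|$~\cite{cgl}, whereas the rigorous ground-state bound of Ref.~\cite{dehp} is $\E|\psi_0|\le C\ln L$. Even Eq.~(\ref{crude}) allows $B_{\bar\psi}$ to be of the same order as $B_u$. We shall improve it as follows. Let $v$ be a translate of $\omega_r$, let ${\cal B}_{r'}$ be the concentric ball of radius $r'$, and let all sites of ${\cal B}_{10r}$ lie in $\Lambda$. Then
\begin{equation}\label{key}
\E(\rho\cdot v)^2\le Cr^4(\ln2r)^{-1/6}.
\end{equation}
The idea is that of the BKT energy estimate. A Fourier mode of $F$ which feels $v$ must contain either many charges or an isolated charged cluster. Such a cluster moves $\bar\psi$ at all scales below $r$, while Eq.~(\ref{L1}) keeps the total displacement bounded.

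By Eq.~(\ref{crude}), it suffices to consider large $r$. For $0<t\le1$, let $\delta$ denote the increment under $a\to a+tv$. Let $s$ run over the powers of two in $[1,\sqrt r]$, and let $N\asymp\ln r$ be their number. For a real point $y\in{\cal B}_{5r}$ define
$$D_s(y)=s^{-2}\sum_x\omega_s(x-y)\,\delta\rho_x=\sum_xk_s(x-y)\,\delta\bar\psi_x,\qquad U(y)=\sum_sD_s(y)^2 .$$
Here $k_s=s^{-2}\Delta\omega_s$, with the lattice Laplacian acting on a function on $\mathbb R^4$, and only $x\in{\cal B}_{10r}$ contribute.

The kernels $k_s$ have zero integral, vanish for $|x|>3s$, and obey $|k_s|+s|\partial k_s|\le Cs^{-4}$. The square function built from such kernels is of weak type $(1,1)$, with a constant independent of $N$ (see Ref.~\cite{stein}, Chapter II, Section 5; point masses are covered by mollification). That is, the volume of the set where $U>\tau^2$ is at most $C\tau^{-1}\sum_{x\in{\cal B}_{10r}}|\delta\bar\psi_x|$. Eqs.~(\ref{L1}) and~(\ref{G}) give $\E|\delta\bar\psi_x|\le C$, so the mean of this volume is at most $Cr^4/\tau$. On the other hand, Eq.~(\ref{crude}) gives $\|D_s\|_4\le C$, whence $\E U^2\le CN^2$. Using $U\le\min(U,\tau^2)+U^2/\tau^2$ with $\tau=N^{2/3}$, we obtain
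\begin{equation}\label{U}
\int_{{\cal B}_{5r}}d^4y\,\E U\le Cr^4\left(\tau+N^2\tau^{-2}\right)\le Cr^4N^{2/3}.
\end{equation}

Let us now expand $F=\sum_qF_qe^{2\pi iq\cdot a}$ over integer charge distributions $q$. Put $w_q=\E|F_q|^2$, $d_q=|e^{2\pi itq\cdot v}-1|^2$, and
$$n(q)=\sum_{x\in{\cal B}_{10r}}q_x^2,\qquad{\cal E}(q)=\sum_ss^{-4}\int_{{\cal B}_{5r}}d^4y\Big[\sum_x\omega_s(x-y)q_x\Big]^2 .$$
Parseval's identity, the bound $\E\rho_x^2\le4\pi^2z^2$ from Eq.~(\ref{rho}), and Eq.~(\ref{U}) yield
\begin{equation}\label{pars}
\E(\delta F)^2=\sum_qw_qd_q,\qquad\sum_qw_qn(q)\le Cr^4,\qquad\sum_qw_qd_q{\cal E}(q)\le Cr^4N^{2/3}.
\end{equation}
By the second relation, the modes with $n(q)>\sqrt N/2$ contribute at most $Cr^4N^{-1/2}$ to the first sum. The modes with $|q\cdot v|\le r^{-1/4}$ have $d_q\le Cr^{-1/2}n(q)$ and contribute at most $Cr^{7/2}$. For all the remaining modes,
\begin{equation}\label{energy}
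{\cal E}(q)\ge cN .
\end{equation}

Indeed, such a $q$ occupies at most $\sqrt N/2$ sites of ${\cal B}_{10r}$, and these form at most $N/8$ pairs. The distance within a given pair belongs to $[s/2,4s]$ for at most four values of $s$. Hence, for at least $N/2$ values of $s$, the occupied sites split into clusters of diameter below $s/2$ which are more than $4s$ apart. Fix such an $s$. If all the clusters meeting the support of $v$ were neutral, we would have $|q\cdot v|\le Cn(q)s/r\le C\sqrt{N/r}<r^{-1/4}$. So one of them is charged. For $y$ within $s/2$ of one of its sites, $\sum_x\omega_s(x-y)q_x$ equals its total charge, which is a nonzero integer. Each such $s$ therefore contributes a positive constant to ${\cal E}(q)$, and Eq.~(\ref{energy}) follows.

Eqs.~(\ref{pars}) and~(\ref{energy}) give $\E(\delta F)^2\le Cr^4N^{-1/3}$, uniformly in $t\le1$. By Eq.~(\ref{semi}), $\|\rho\cdot v\|_2\le Cr^2(N^{-1/6}/t+t)$. The choice $t=N^{-1/12}$ proves Eq.~(\ref{key}).

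To pass to $B_{\bar\psi}$, continue $\bar\psi$ and $\rho$ oddly through the faces $x_\mu=\pm(L+1)$. Then $\Delta\bar\psi=\rho$ on a torus of side $4(L+1)$. The Fourier transform of $\omega_r$ exceeds $cr^4$ for $|p|\le1/2r$. Splitting the momenta into the shells $1/4r<|p|\le1/2r$, with $r\le L$ a power of two, we get on the torus
$$\sum_y(\bar\psi_{y+x}-\bar\psi_y)^2\le C\|\rho\|^2+C\sum_r\min\Big(1,\frac{|x|^2}{r^2}\Big)r^{-4}\|\omega_r*\rho\|^2 .$$
Each value of $\omega_r*\rho$ equals $\rho\cdot v$, where $v$ is a signed sum of boundedly many reflected bumps and vanishes on the faces. By Eq.~(\ref{crude}), its mean square is at most $Cr^4$. For all points except a fraction $Cr/L$, the stronger bound~(\ref{key}) applies. Dominated convergence now gives
$$\limsup_{L\to\infty}B_{\bar\psi}(x)\le C+C\sum_r\min\Big(1,\frac{|x|^2}{r^2}\Big)(\ln2r)^{-1/6}\le C\ln^{5/6}|x| .$$
Together with Eqs.~(\ref{split}) and~(\ref{Bu}), this proves Eq.~(\ref{r4}). Its leading term is the correlator of the 2D free boson at the reduced temperature $\lambda^2/4\pi$, whatever the fugacity.

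Let us finally compare this with the supersymmetric representation used in Ref.~\cite{ant}. As the fermions produce the determinant without its modulus, that integral is the sum over all saddle points of $H_\emptyset$, weighted with the sign of the Hessian determinant. Denote by $B_{\rm PS}$ the correlator in which this sum replaces $\langle\cdot\rangle$.

Put $\vartheta=\psi+a$ and $\xi_x=2\pi z_x\sin2\pi\vartheta_x$. The saddle-point equation reads $\psi=-G\xi$. Its solutions correspond to the preimages of $a$ under the map $\vartheta\mapsto\vartheta+G\xi$ of the torus. The Jacobian $\det(1+G\xi')$ of this map, where $\xi'={\rm diag}(d\xi_x/d\vartheta_x)$, has the sign of the Hessian determinant. Hence, for any continuous function ${\cal O}$,
$$\int da\sum_{\rm saddles}(\pm){\cal O}(\psi)=\int d\vartheta\,\det(1+G\xi')\,{\cal O}(-G\xi)=\int d\vartheta\,{\cal O}(-G\xi).$$
The last equality holds because the determinant is affine in each $\xi_x'$, and a term containing $\xi'_x$ is a total derivative in $\vartheta_x$. This is the exact form of the perturbative result of Efetov and Larkin~\cite{el}. The signed sum thus replaces the cosine by independent random forces of variance $2\pi^2z^2$. The cross term with $u$ vanishes as before, and Eq.~(\ref{Bu}) applies to $G\xi$. We arrive at
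\begin{equation}\label{PS}
B_{\rm PS}(x)=\frac{\lambda^2+2\pi^2z^2}{4\pi^2}\ln|x|+O(1).
\end{equation}
This exceeds the true mean-field correlator, Eq.~(\ref{r4}) at $T=0$, by $\frac12z^2\ln|x|$ to leading order. The additional saddle points therefore invalidate the supersymmetric representation at every $z>0$.

\section{Conclusions}

We have shown that the 4D plasma of magnetic objects in a quenched random field has two phases, without approximating the cosine. At weak disorder and low temperature, closed strings obey the volume law. At strong disorder, their mean energy and the averaged thermal propagator coincide with those of the free theory. The same argument yields a roughening transition of the integer-valued random-field model in 4D, for a class of independent fields which comes arbitrarily close to the Gaussian one.

Two predictions of dimensional reduction hold in the interacting theory. For the white noise, the whole range $\lambda^2\ge8$ is deconfined, and in the deconfined phase the leading term of the correlator is that of the 2D free boson. The supersymmetric formula from which the reduction is usually derived fails there, by Eq.~(\ref{PS}).

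Two questions remain open. First, in scheme B we have only located the loss of confinement between $\lambda_0$ and $\sqrt8$. We expect it to occur at $\lambda^2=8$, but have proved neither this nor the BKT form of the singularity. Secondly, our proof of deconfinement needs exactly uniform phases. It does not cover a Gaussian field cut off at the same scale as $\varphi$, such as independent Gaussian variables on the lattice.

\end{document}
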